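\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Real rational curves of high contact with a space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parameter count predicts that a generic curve in $\R^d$ can be approximated to order $n+1+\lfloor (2n-2)/(d-1)\rfloor$ by rational curves of degree $n\geq d$. The difficulty is to find approximants that are real. For all $n\geq d\geq 3$, we show that the real order is either the predicted one or one less. In each dimension $d\geq 4$ the predicted order is attained in infinitely many degrees, whose density tends to $1/2$ as $d$ grows. The loss of one cannot be removed in general, because it occurs for quartics in $\R^3$.
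\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq 3$, put $m=d-1$, and use coordinates $(x,y)=(x,y_1,\ldots,y_m)$ on $\R^d$. Consider the germ of a smooth curve $y=f(x)$ with $f(0)=0$. A \emph{rational curve of degree at most $n$} is a map $\varphi=(x(t),y(t))$ whose coordinates are quotients of polynomials of degree at most $n$ with a common denominator. Assume that $\varphi(0)=0$ and $x'(0)\neq 0$. We say that $\varphi$ has \emph{contact $r$} with $f$ if
\[ y(t)-f(x(t))=O(t^r). \]
Let $r(n,d)$ be the largest $r$ such that a generic real germ has contact $r$ with some \emph{real} rational curve of degree at most $n$. This number governs the accuracy of geometric interpolation by rational B\'ezier arcs (see Proposition \ref{lagrange}).

For $n\geq d$, write
\begin{equation}\label{division}
2n-2=qm+\sigma \quad\text{with } 0\leq\sigma<m, \qquad\text{and set}\quad R(n,d)=n+1+q.
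\end{equation}
Counting parameters gives $r(n,d)\leq R(n,d)$, and this bound is attained over $\C$. The equations are nonlinear, however, so their solutions need not be real.

\begin{problem}\label{mainq}
Is $r(n,d)=R(n,d)$ for all $n\geq d$?
\end{problem}

Questions of this kind began with the work of de Boor, H\"ollig, and Sabin \cite{BHS} on plane polynomial cubics. For polynomial curves the predicted order is $n+1+\lfloor (n-1)/m\rfloor$, and its attainability is a conjecture of Rababah and of H\"ollig and Koch \cite{R,HK}. Rababah \cite{R} proved the order $n+1+\lfloor (n+1)/(2d-1)\rfloor$, and Brysiewicz \cite{B} settled the plane case for squarefree $n$. The rational problem goes back to Degen \cite{D} and Schaback \cite{Sch}. It has been studied in low degrees, for instance for spatial cubics \cite{JKVZ}. Complex rational curves of maximal contact with a hypersurface germ are counted in \cite{MS,Mu}.

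For arbitrary $n$ and $d$, the best lower bound for $r(n,d)$ that we know of comes from simultaneous Pad\'e approximation. Taking $x(t)=t$ makes the problem linear and gives $n+1+\lfloor (n-1)/m\rfloor$. This is about half of the predicted gain over the Taylor order $n+1$. So the following question is already of interest.

\begin{problem}\label{weakq}
Is the difference $R(n,d)-r(n,d)$ bounded, and if so, what is its largest value?
\end{problem}

We answer both questions for $d\geq 3$. Theorems \ref{large} and \ref{small} show that
\[ R(n,d)-1\leq r(n,d)\leq R(n,d) \qquad\text{for all } n\geq d\geq 3. \]
They also show that $r(n,d)=R(n,d)$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $q=2$;
\item[$(b)$] $q$ is even, $n$ is even, and $\sigma\geq 2$;
\item[$(c)$] $q$ is even, $n$ is odd, and $\sigma\geq 4$.
\end{enumerate}
On the other hand, $r(4,3)=7$ while $R(4,3)=8$ (Theorem \ref{quartics}). Hence Question \ref{mainq} has a negative answer, and the largest difference in Question \ref{weakq} is exactly one. In $\R^3$, for example, real curves of degree $n$ reach the order $2n-1$, compared with about $3n/2$ for Pad\'e approximants.

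The main tool, Theorem \ref{glue}, merges two osculating curves into a single one while controlling the contact. We apply it to a complex solution and its conjugate. Smoothing a union of conjugate rational curves is a familiar way to produce curves over the ground field; see Koll\'ar \cite{K1}. The point here is that the smoothing can be done with almost no loss of contact. The paper ends with an application to interpolation and a description of the cases in which we do not know which of the two values is taken.

\section{Preliminaries}

Only finitely many derivatives of $f$ matter. We therefore let $\F$ be the space of $m$-tuples $f$ of real polynomials of degree at most $M$ with $f(0)=0$, where $M$ exceeds all the contact orders under consideration. \emph{Generic} means outside a proper algebraic subset.

For $K=\R$ or $\C$, let $P_n(K)$ be the set of tuples $(W,X,Y_1,\ldots,Y_m)$ of polynomials over $K$ of degree at most $n$ with
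\[ W(0)=1,\qquad X(0)=Y_j(0)=0,\qquad X'(0)\neq 0. \]
This is an open subset of $K^{(d+1)n}$. We denote a tuple by its curve $\varphi=(X,Y)/W$. Near $t=0$ this curve is a graph $y=g_\varphi(x)$.

\begin{definition}
For $b=(b_1,\ldots,b_m)$, let $J_b(\varphi)$ be the list of the coefficients of $x^l$ in the $j$-th component of $g_\varphi$, for all $j$ and all $1\leq l<b_j$. The curve $\varphi$ has \emph{contact $b$} with $f$ if $y_j(t)-f_j(x(t))=O(t^{b_j})$ for all $j$. The contact is \emph{regular} if $J_b$ is also a submersion at $\varphi$. An integer $a$ stands for $(a,\ldots,a)$. If $\varphi$ has contact $a$, its \emph{error} $e(\varphi)\in K^m$ is the coefficient of $t^a$ in $y(t)-f(x(t))$.
\end{definition}

The coefficients of $t^l$ in $y_j(t)-f_j(x(t))$, for $1\leq l<b_j$, are obtained from those of $x^l$ in $(g_\varphi-f)_j$ by an invertible triangular matrix. So regularity also means that these coefficients define a submersion at $\varphi$. Replacing $\varphi(t)$ by $\varphi(\xi t)$ with $\xi\neq0$ preserves regular contact and multiplies $e(\varphi)$ by $\xi^a$. We call this \emph{rescaling}.

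\begin{remark}\label{generic}
(i) The map $J_r$ is constant on the two-dimensional orbits of the substitutions $t\mapsto \alpha t/(1+\beta t)$. If its image is dense, then $m(r-1)\leq (d+1)n-2$. Thus $r(n,d)\leq R(n,d)$.

(ii) The image of $P_n(\R)$ under $J_r$ is semialgebraic. If it is dense, its complement lies in a proper algebraic subset. The same is always true of the critical values of $J_r$. Hence, once contact $r$ is realized for a dense set of germs, regular contact $r$ is realized for a generic germ.

(iii) Contact $r$ is preserved by the coordinate changes $(x,y)\mapsto(x,Ay+vx)$ with $A\in GL_m(\R)$ and $v\in\R^m$. Every germ can be moved in this way into
\[ \F'=\{f\in\F : f_j''(0)=0 \text{ for } j\geq 2\}. \]
So it is enough to realize contact $r$ on a dense subset of $\F'$.
\end{remark}

Regularity can be read from the normal bundle $N$ of the curve. Near $t=0$ we trivialize $N$ by $(\delta x,\delta y)\mapsto \delta y-g_\varphi'(x)\,\delta x$.

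\begin{lemma}\label{normal}
Suppose that $\varphi\in P_n(K)$ defines an embedding $\pr^1\to\pr^d$ of degree $n$, and that $N\cong\bigoplus\OO(n_j)$ with all $n_j\geq a-1$. Let $F\subseteq K^m$ be the fibre at $0$ of the sum of the summands with $n_j\geq a$. Then $J_a$ is a submersion at $\varphi$. Along the fibre of $J_a$, the differential of the coefficient of $x^a$ in $g_\varphi$ has image $F$.
\end{lemma}

\begin{proof}
Tangent vectors to $P_n$ give all the sections of $\varphi^*T_{\pr^d}$ that vanish at $0$. Since $H^1(T_{\pr^1}(-1))=0$, they give all the sections of $N$ that vanish at $0$. In our trivialization such a section is the variation of $g_\varphi$. The first claim now follows from $H^1(N(-a))=0$. The second holds because the values at $0$ of the global sections of $N(-a)$ span $F$.
\end{proof}

We will need the following theorem of Sacchiero \cite{Sa}; see also Ran \cite{Ran}.

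\begin{theorem}\label{balanced}
For $k\geq d\geq3$, a general complex rational curve of degree $k$ in $\pr^d$ is smooth, and the degrees of the summands of its normal bundle differ by at most one.
\end{theorem}

For $k\geq d$, define integers $p$, $s$, and $a$ by
\begin{equation}\label{half}
2k-2=pm+s \quad\text{with } 0\leq s<m, \qquad a=k+1+p.
\end{equation}
The normal bundle has degree $mk+2k-2$, so in Theorem \ref{balanced} it is $\OO(a)^{s}\oplus\OO(a-1)^{m-s}$. Note that $p\geq2$.

\begin{proposition}\label{complex}
A generic $f\in\F'$ has regular contact
\[ b=(\underbrace{a,\ldots,a}_{m-s},\underbrace{a+1,\ldots,a+1}_{s}) \]
with some curve of $P_k(\C)$.
\end{proposition}

\begin{proof}
Take a curve as in Theorem \ref{balanced}, with vector of homogeneous coordinates $\Phi(t)$. The sections of $N^\vee(k+j)$ are the polynomial row vectors $\lambda(t)$ of degree at most $j$ with $\lambda\Phi=\lambda\Phi'=0$. The least $j$ with a nonzero section is $p$. Choose such a section $\lambda$. It annihilates the subbundle $\OO(a)^s$.

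We claim that $\lambda\Phi''\neq0$. Otherwise differentiation gives $\lambda'\Phi=\lambda'\Phi'=0$. Minimality of $p$ forces $\lambda'=0$, and then $\lambda$ is a section with $j=0<p$, a contradiction.

Place a general point of the curve at $t=0$, and choose affine coordinates so that the curve becomes an element $\varphi$ of $P_k(\C)$. By the claim, $g_\varphi''(0)$ lies outside the $s$-dimensional space $F$ of Lemma \ref{normal}. After a linear change of $y$, we may assume that $g''_\varphi(0)$ is the first basis vector and that $F$ projects isomorphically onto the last $s$ coordinates. Lemma \ref{normal} then shows that $J_b$ is a submersion at $\varphi$.

The set of jets that have a preimage where $J_b$ is a submersion is constructible and open in the Euclidean topology. We have shown that it meets the complex linear space defined by $f_j''(0)=0$ for $j\geq2$. So it contains a nonempty Zariski open subset of that space, and hence its generic real points.
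\end{proof}

A germ is \emph{nondegenerate} if the first $d$ derivatives of $(x,f(x))$ at $0$ are linearly independent. The next lemma extends the classical construction of the osculating rational normal curve. It is valid for $d=2$ as well.

\begin{lemma}\label{plustwo}
If $n\geq d$, every nondegenerate real germ has contact $n+3$ with a curve of $P_n(\R)$ satisfying $x'(0)=1$.
\end{lemma}

\begin{proof}
Put $r=n+3$. The span $U$ of $1,x,f_1,\ldots,f_m$ has a basis with vanishing orders $0,1,\ldots,d$. Consider the conditions
\[ \operatorname{Res}_{x=0}\, g\,\omega\,\frac{dx}{x^r}=0 \quad\text{for all } g\in U \]
on a power series $\omega$. They determine the coefficients of $x^{r-1-d},\ldots,x^{r-1}$ in $\omega$ in terms of the lower ones. As $r-1-d\geq2$, there are solutions $\omega_0=1+\cdots$ and $\omega_1=x+\cdots$.

Use $t=\omega_1/\omega_0$ as a coordinate, and write $\omega_0\,dx/x^r=w(t)\,dt/t^r$, so that $w(0)=1$. For $g\in U$, the two residue conditions say that $gw$ has no terms in $t^{n+1}$ or $t^{n+2}$. Hence $w$, $xw$, and $f_jw$ agree modulo $t^{n+3}$ with polynomials $W$, $X$, and $Y_j$ of degree at most $n$. These define the required curve.
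\end{proof}

\section{An operation that adds contact orders}

We now merge two curves that touch the same germ. Degrees add, and contact orders add up to a loss of one. The loss disappears in those coordinates in which the two errors cancel.

\begin{theorem}\label{glue}
Let $f\in\F$, and let $\varphi_1\in P_{n_1}$ and $\varphi_2\in P_{n_2}$ have regular contact $a_1\geq2$ and $a_2\geq2$ with $f$. Assume that we are in one of the following cases.
\begin{enumerate}
\item[(R)] Both curves are real and $a_1>a_2$. Put $(t_1,t_2)=(1,0)$.
\item[(C)] We have $\varphi_2=\overline{\varphi_1}$ and $a_1=a_2\geq3$. Put $(t_1,t_2)=(i,-i)$.
\end{enumerate}
Let $Z$ be the real manifold of nearby pairs of the same kind that have contact $a_1$ and $a_2$ with $f$. Define $\Theta:Z\to\R^m$ by
\[ \Theta=w_1e(\varphi_1)+w_2e(\varphi_2), \qquad w_1=(t_1-t_2)^{a_2-1},\quad w_2=(t_2-t_1)^{a_1-1}. \]
Let $I\subseteq\{1,\ldots,m\}$ be a possibly empty set such that $(\Theta_j)_{j\in I}$ vanishes at the given pair and is a submersion there. Then some $\psi\in P_{n_1+n_2}(\R)$ has regular contact $b$ with $f$, where
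\[ b_j=a_1+a_2 \ \text{ for } j\in I, \qquad b_j=a_1+a_2-1\ \text{ for } j\notin I. \]
\end{theorem}

\begin{proof}
In case (C), rescaling $\varphi_1$ by an $a_1$-th root of unity does not change $\Theta$. Since $a_1\geq3$, we may thus assume that $\operatorname{Re}x_1'(0)\neq0$, where $x_\nu$ denotes the first coordinate of $\varphi_\nu$.

From now on we let the pair of curves and the germ $f$ vary near their given values, without imposing any contact. For a small real $\rho$, set
\[ s_1=\rho^{a_2},\qquad s_2=\rho^{a_1},\qquad \eta=s_1^{a_1}=s_2^{a_2}, \]
and consider
\[ \psi=\varphi_1\Big(\frac{s_1}{t-t_1}\Big)+\varphi_2\Big(\frac{s_2}{t-t_2}\Big). \]
As a function of $\tau=1/t$, this is a real rational curve of degree at most $n_1+n_2$, and it vanishes at $\tau=0$. The derivative of its first coordinate at $\tau=0$ is $s_1x_1'(0)+s_2x_2'(0)$. In both cases this is nonzero for small $\rho\neq0$. So $\psi\in P_{n_1+n_2}(\R)$.

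Write $h(x,y)=y-f(x)$ and $G(t)=h(\psi)$. Choose $\delta>0$ so that all the curves under consideration are holomorphic on a neighbourhood of the disc $|u|\leq\delta$. The function $G$ is holomorphic outside the two discs $|t-t_\nu|<|s_\nu|/\delta$, and it vanishes at infinity. It is therefore the sum of its two principal parts:
\[ G(t)=\sum_{\nu=1}^2\sum_{l\geq1}A_{\nu,l}\Big(\frac{s_\nu}{t-t_\nu}\Big)^l. \]
Here
\[ A_{1,l}=\frac1{2\pi i}\oint_{|u|=\delta} h\Big(\varphi_1(u)+\varphi_2\Big(\frac{s_2u}{(t_1-t_2)u+s_1}\Big)\Big)\frac{du}{u^{l+1}}, \]
and $A_{2,l}$ is given by the symmetric formula. These integrals are analytic in $(\varphi_1,\varphi_2,f,\rho)$, also at $\rho=0$. At $\rho=0$, the vector $A_{\nu,l}$ is the coefficient of $u^l$ in $h(\varphi_\nu(u))$.

For a polynomial $P$, integration over a large circle gives the finite sum
\begin{equation}\label{moment}
\langle P\rangle:=\frac1{2\pi i}\oint P\,G\,dt=\sum_{\nu,l}s_\nu^l\,A_{\nu,l}\,\frac{P^{(l-1)}(t_\nu)}{(l-1)!}.
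\end{equation}
A component of $G$ is $O(\tau^r)$ if and only if the same component of $\langle P\rangle$ vanishes for all $P$ of degree at most $r-2$.

Put $D=a_1+a_2-2$. For $1\leq l<a_\nu$, let $P_{\nu,l}$ be the polynomial of degree less than $D$ that is congruent to $(t-t_\nu)^{l-1}$ modulo $(t-t_\nu)^{a_\nu-1}$ and is divisible by $(t-t_{3-\nu})^{a_{3-\nu}-1}$. These $D$ polynomials form a basis of the polynomials of degree less than $D$. Also put
\[ \Pi=(t-t_1)^{a_1-1}(t-t_2)^{a_2-1}, \]
which has degree $D$. In \eqref{moment}, the terms with $l\geq a_\nu$ are divisible by $\eta$. For $l<a_\nu$, the quotient $\eta/s_\nu^l$ is a positive power of $\rho$. It follows that
\begin{align*}
B_{\nu,l}&:=s_\nu^{-l}\langle P_{\nu,l}\rangle=A_{\nu,l}+O(\rho),\\
B&:=\eta^{-1}\langle\Pi\rangle=w_1A_{1,a_1}+w_2A_{2,a_2}+O(\rho)
\end{align*}
extend analytically to $\rho=0$. For $\rho\neq0$, the curve $\psi$ has contact $b$ with $f$ exactly when
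\begin{equation}\label{system}
B_{\nu,l}=0 \quad (\nu=1,2;\ 1\leq l<a_\nu), \qquad B_j=0\quad (j\in I),
\end{equation}
where $B_j$ is the $j$-th component of $B$. In case (C), the vector $B$ is real and $B_{2,l}=\overline{B_{1,l}}$. There we discard the equations with $\nu=2$ and regard the rest as real analytic equations in $\varphi_1$.

At $\rho=0$ and the given germ, the first group of equations in \eqref{system} defines $Z$. It does so submersively, because the two contacts are regular. On $Z$ the second group becomes $(\Theta_j)_{j\in I}=0$. So the whole system is a submersion at the given pair. By the implicit function theorem, it has a solution depending analytically on $(f,\rho)$.

Fix a small $\rho\neq0$. We obtain an analytic map $f\mapsto\psi(f)$, defined near the given germ, such that $\psi(f)$ has contact $b$ with $f$. The composite $f\mapsto J_b(\psi(f))$ is the truncation of $f$, which is a submersion. Hence the contact is regular.
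\end{proof}

We use the theorem in two ways. The first passes from a complex curve to a real curve of twice the degree.

\begin{corollary}\label{double}
Let $k\geq d$, and let $s$ and $a$ be as in \eqref{half}. For all $f$ in an open dense subset of $\F'$, some curve of $P_{2k}(\R)$ has regular contact
\[ (\underbrace{2a-1,\ldots,2a-1}_{m-s-1},\underbrace{2a,\ldots,2a}_{s+1}) \]
with $f$.
\end{corollary}

\begin{proof}
Regular contact is an open condition on $f$, so we only need density. Take $f$ and $\varphi_1$ as in Proposition \ref{complex}, and view $\varphi_1$ as a curve with contact $a$. The last $s$ components of $e(\varphi_1)$ vanish, and they define a submersion from the curves with contact $a$ to $\C^s$.

Put $j_0=m-s$. The coefficient of $x^a$ in $f_{j_0}$ is not involved in the contact provided by the proposition. After a small change of this coefficient, we have $e_{j_0}(\varphi_1)\neq0$.

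In case (C) we have $\Theta=2\operatorname{Re}(w_1e(\varphi_1))$. Rescale $\varphi_1$ so that $\Theta_{j_0}=0$. Further rescaling by $e^{i\theta}$ changes $\Theta_{j_0}$ with nonzero derivative at $\theta=0$, and it leaves the last $s$ components equal to zero. So Theorem \ref{glue} applies with $I=\{j_0,\ldots,m\}$.
\end{proof}

The second adds the tangent line.

\begin{corollary}\label{line}
Let $\psi\in P_n(\R)$ have regular contact $c\geq3$ with $f$.
\begin{enumerate}
\item[(i)] Some curve of $P_{n+1}(\R)$ has contact $c+1$ with $f$.
\item[(ii)] Suppose also that $c$ is odd, that $f\in\F'$ with $f_1''(0)\neq0$, that $\psi$ has regular contact $(c,c+1,\ldots,c+1)$, and that $e_1(\psi)\neq0$. Then some curve of $P_{n+1}(\R)$ has contact $c+2$ with $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
The line $\ell(t)=(t,f'(0)t)$ has regular contact $2$, with error $-f''(0)/2$. For (i), apply case (R) of Theorem \ref{glue} to $(\psi,\ell)$ with $I=\emptyset$.

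In (ii), both errors are nonzero multiples of the first basis vector. Since $c$ is odd, a real rescaling of $\psi$ makes $\Theta=0$. Rescaling moves $\Theta_1$ and fixes the other components. Those components define a submersion, by the regularity assumption. So we may take $I=\{1,\ldots,m\}$.
\end{proof}

These two corollaries cover all large degrees. Recall the notation \eqref{division}.

\begin{theorem}\label{large}
If $n\geq2d$, then $r(n,d)\geq R(n,d)-1$. Moreover, $r(n,d)=R(n,d)$ if $q$ is even and either $n$ is even and $\sigma\geq2$, or $n$ is odd and $\sigma\geq4$.
\end{theorem}

\begin{proof}
Put $k=\lfloor n/2\rfloor\geq d$, and define $p$, $s$, and $a$ by \eqref{half}. By Remark \ref{generic}, it is enough to treat a dense set of germs in $\F'$.

Suppose first that $n=2k$. Then $2n-2=2pm+2s+2$.
\begin{itemize}
\item If $s\leq m-2$, then $q\in\{2p,2p+1\}$. Corollary \ref{double} gives contact $2a-1=n+1+2p$. This is $R(n,d)$ if $q$ is even, and $R(n,d)-1$ if $q$ is odd.
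\item If $s=m-1$, then $q=2p+2$ and $\sigma=0$. Corollary \ref{double} gives contact $2a=R(n,d)-1$.
\end{itemize}

Now suppose that $n=2k+1$. Then $2n-2=2pm+2s+4$.
\begin{itemize}
\item If $s\leq m-3$, then $q\in\{2p,2p+1\}$. Corollaries \ref{double} and \ref{line}(i) give contact $2a=n+1+2p$. Again this is $R(n,d)$ if $q$ is even, and $R(n,d)-1$ if $q$ is odd.
\item If $s=m-2$, then $q=2p+2$ and $\sigma=0$. Corollary \ref{double} gives a curve $\psi$ with regular contact $(2a-1,2a,\ldots,2a)$. We may assume that $f_1''(0)\neq0$. A small change of the coefficient of $x^{2a-1}$ in $f_1$ makes $e_1(\psi)\neq0$. Corollary \ref{line}(ii) then gives contact $2a+1=R(n,d)-1$.
\item If $s=m-1$, then $m\geq3$, because $s$ is even when $m=2$. So $q=2p+2$ and $\sigma=2$. Corollary \ref{double} gives regular contact $2a$, and Corollary \ref{line}(i) raises it to $2a+1=R(n,d)-1$.
\end{itemize}
These cases prove both assertions.
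\end{proof}

\begin{example}
Let $d=4$ and $n=8$. Then $q=4$, $\sigma=2$, and $R(8,4)=13$. A rational normal quartic has contact $7$ with a generic germ. Merging a complex rescaling of this quartic with its conjugate gives a real curve of degree at most $8$ with contact $13$. Pad\'e approximation gives only $11$.
\end{example}

\section{Curves of low degree}

We treat the remaining range $d\leq n<2d$, and then show that the loss of one really occurs.

\subsection{Degrees below $2d$}

\begin{theorem}\label{small}
If $d\leq n<2d$, then $r(n,d)\geq R(n,d)-1$. Moreover, $r(n,d)=R(n,d)$ if $q=2$.
\end{theorem}

\begin{proof}
For $n\leq2d-2$ we have $q\in\{2,3\}$, and Lemma \ref{plustwo} gives the result. It remains to treat $n=2d-1$. Here $q=4$ and $\sigma=0$, so we need contact $2d+3$.

Let $f$ be nondegenerate. Change coordinates as in Remark \ref{generic}(iii) so that the osculating hyperplane is $y_m=0$. Then $f_m=cx^d+\cdots$ with $c\neq0$, and $(f_1,\ldots,f_{m-1})$ is a nondegenerate germ in that hyperplane.

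Lemma \ref{plustwo} gives $\varphi_1\in P_d(\R)$ with contact $d+3$. It spans $\pr^d$, so it is a rational normal curve, with normal bundle $\OO(d+2)^m$. Its contact is regular by Lemma \ref{normal}. After a small change of the coefficient of $x^{d+3}$ in $f_m$, we have $e_m(\varphi_1)\neq0$. Put
\[ v=-\frac{c}{e_m(\varphi_1)}\,e(\varphi_1), \qquad\text{so that } v_m=-c. \]

Now apply Lemma \ref{plustwo} inside the hyperplane to the nondegenerate germ $(f_j+v_jx^d)_{j<m}$. We get a rational normal curve $\varphi_2$ of degree $d-1$ in $y_m=0$. It has contact $d$ with $f$, and $e(\varphi_2)=v$. Its normal bundle in $\pr^d$ is $\OO(d+1)^{m-1}\oplus\OO(d-1)$.

By Lemma \ref{normal}, this contact is regular and $F=\{y_m=0\}$. Rescaling moves the error in the direction $v\notin F$. Hence $e$ is a submersion at $\varphi_2$ from the curves with contact $d$ to $\R^m$.

The two errors are proportional, and one of the orders $d+3$ and $d$ is odd. So a real rescaling of one of the curves makes $\Theta=0$. Case (R) of Theorem \ref{glue}, with $I=\{1,\ldots,m\}$, gives a real curve of degree at most $2d-1$ with contact $2d+3$. This works for a dense set of germs, as required.
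\end{proof}

For $d\leq n<2d$, the only degrees with $q$ even are those with $q=2$ and the degree $n=2d-1$, which has $\sigma=0$. So Theorems \ref{large} and \ref{small} give all of the cases $(a)$--$(c)$ in the introduction.

\subsection{Quartics in three-space}

The following argument adapts to germs a method of Koll\'ar \cite{K2}, who used elliptic quartics to find configurations of points that lie on no real rational curve of the expected degree.

\begin{theorem}\label{quartics}
There is a nonempty open set of real germs in $\R^3$ that do not have contact $8$ with any real rational curve of degree at most $4$. Consequently $r(4,3)=7=R(4,3)-1$.
\end{theorem}

\begin{proof}
Take a real elliptic curve whose real locus has two components. Embed it as a quartic $E_0\subset\pr^3$ by a real divisor $H$ that has degree $3$ on one component and degree $1$ on the other. Choose a real point $O$ with $8O\not\sim2H$, and take it as the origin. The quadrics vanishing to order $8$ on the germ of $E_0$ at $O$ are then exactly those of the pencil that defines $E_0$.

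Let $f$ be close to this germ. The quadrics vanishing to order $8$ on $f$ again form a pencil. Its base locus is a smooth real elliptic quartic $E$ through $O$. A real plane section $H$ of $E$ still has odd degree on each of the two real components.

Suppose that $\varphi\in P_4(\R)$ has contact $8$ with $f$, and let $C$ be its image. Since $h^0(\OO_{\pr^1}(8))=9<10$, some quadric contains $C$. Every such quadric belongs to the pencil. There cannot be two of them, because $E$ is irreducible of genus one. So $C$ lies on a unique quadric $Q$, which is real.

Plane curves and twisted cubics lie on several quadrics. So do quartics on a quadric cone and curves of type $(2,2)$, which are complete intersections. Hence $Q$ is smooth, $C$ has type $(1,3)$, and $\varphi$ is an isomorphism onto $C$. As $C$ is real, conjugation preserves each ruling of $Q$. The two lines of $Q$ through $O$ are therefore real. Let $L_1$ and $L_2$ be the divisors that they cut on $E$.

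Another quadric of the pencil pulls back under $\varphi$ to a nonzero form of degree $8$ that vanishes to order $8$ at $t=0$. So $C$ cuts the divisor $8O$ on $E$. With a suitable numbering of the rulings,
\[ 8O\sim L_1+3L_2\sim H+2L_2. \]
Linearly equivalent real divisors have degrees of the same parity on each real component. The left side is even on both components, while the right side is odd on both. This is a contradiction. Finally, $r(4,3)\geq7$ by Lemma \ref{plustwo}.
\end{proof}

\section{Final remarks}

Contact at one point implies the corresponding statement about interpolation at nearby points.

\begin{proposition}\label{lagrange}
Let $r=r(n,d)$, and let $f$ be a smooth germ with generic jet at $0$. For small $\varepsilon>0$, any $r$ points of the arc $|x|\leq\varepsilon$, counted with multiplicity, are interpolated by a regular arc of a real rational curve of degree at most $n$. The error on $|x|\leq\varepsilon$ is $O(\varepsilon^r)$.
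\end{proposition}

\begin{proof}
By Remark \ref{generic}(ii), some $\varphi_0\in P_n(\R)$ has regular contact $r$ with $f$. Consider the equations saying that the $r$ Newton divided differences of $y_0+g_\varphi-f$ at $x_1,\ldots,x_r$ vanish. When all the nodes are $0$, they define a submersion in $(y_0,\varphi)$ at $(0,\varphi_0)$. So they have a solution near $(0,\varphi_0)$ for all small nodes. The $r$-th derivatives of the functions $y_0+g_\varphi-f$ are uniformly bounded, and the remainder formula for Hermite interpolation gives the estimate.
\end{proof}

Let $j$ be the remainder of $n-1$ modulo $d-1$. Then $q$ is even exactly when $2j<d-1$, and in that case $\sigma=2j$. So the predicted order is attained whenever $2\leq j<(d-1)/2$. For $d\geq4$, it is also attained when $j=1$ and $n$ is even. These degrees have positive density for every $d\geq4$, and the density tends to $1/2$ as $d\to\infty$.

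Outside the cases $(a)$--$(c)$ and the pair $(n,d)=(4,3)$, we have not decided whether $r(n,d)$ equals $R(n,d)$ or $R(n,d)-1$. In particular, for $d=3$ and $n\geq5$, we know only that the order is $2n-1$ or $2n$.

\end{document}
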